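\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Magnetization and edge current, one cell at a time]
{Bulk magnetization and edge current,\\ one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornean, Moscolari and Teufel proved that, for random magnetic Schr\"odinger
operators in two dimensions, the magnetic derivative of a bulk partition
function equals a total edge current, with no assumption on the spectrum. We
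give a short proof of their theorem in its full generality.

The current is written as a sum of linear responses of single unit cells, and
gauge invariance identifies each response, to leading order, with a magnetic
derivative. One weighted resolvent bound controls all the errors. The proof
needs neither magnetic perturbation theory for integral kernels nor the
vanishing of the bulk equilibrium current.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $H_{\omega,b}$ be an ergodic random Schr\"odinger operator in the plane
whose magnetic field has constant part $b$, and let $H^E_{\omega,b}$ be its
Dirichlet restriction to the upper half-plane. Write $B_F(b)$ for the trace per
unit area of $F(H_{\omega,b})$. Cornean, Moscolari and Teufel \cite{CMT} proved
that
\begin{equation}\label{main}
B_F'(b)=-\lim_{L\to\infty}\E\Tr\big(\widetilde\chi_L\,
\iu[H^E_{\omega,b},X_1]\,F'(H^E_{\omega,b})\big),
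\end{equation}
where $\widetilde\chi_L$ lives on a vertical strip of width one and falls from
$1$ at the edge to $0$ at height $L$. For
$F(\lambda)=-T\ln(1+\e^{-(\lambda-\mu)/T})$ this identifies the orbital
magnetization with the total edge current at temperature $T>0$. In a spectral
gap it leads to the usual bulk-edge correspondence, see
\cite[Section 1.4]{CMT}.

Our proof follows a simple picture. The current weighted by a profile
$\phi(x_2)$ is the first-order response of the trace of $F(H^E_{\omega,b})$ to
adding $\phi$ to the horizontal momentum. Split this response into the
contributions of unit cells. A cell feels $\phi$ only nearby. It does not react
to a constant, which is a gauge transformation, and it reacts to a linear
function as it does to a change of $b$. For slowly varying $\phi$, the cell at
height $j\gg1$ therefore contributes about $\phi'(j)B_F'(b)$. If $\phi$ falls
from $1$ to $0$, these contributions add up to $-B_F'(b)$.

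\subsection{Setting and notation}

The model is that of \cite{CMT}. Let $V:\R^2\to\R$ and
$\mathcal A:\R^2\to\R^2$ be smooth and $\Z^2$-periodic, let
$u\in C_0^\infty(\R^2)$ be real, and let $\omega=(\omega_\gamma)_{\gamma\in\Z^2}$
be independent, identically distributed random variables with values in
$[-1,1]$. For $b\in\R$ put
\[
P_1=-\iu\partial_1-\mathcal A_1+bx_2,\qquad
P_2=-\iu\partial_2-\mathcal A_2,\qquad
W_\omega=V+\sum_{\gamma\in\Z^2}\omega_\gamma\,u(\cdot-\gamma).
\]
The operators $H_{\omega,b}$ and $H^E_{\omega,b}$ are the Dirichlet
realizations of
\begin{equation}\label{ham}
\tfrac12(P_1^2+P_2^2)+W_\omega
\end{equation}
on $U=\R^2$ and on $U=E:=\{x_2>0\}$, respectively. The form domain consists of
the $v\in L^2(U)$ with $P_1v,P_2v\in L^2(U)$ and $v|_{\partial U}=0$. Such a $v$
is in the operator domain when \eqref{ham}, applied to $v$ in the sense of
distributions, gives an element of $L^2(U)$. For either operator $H$ we have
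$\iu[H,X_1]=P_1$. Bounded operators on $L^2(E)$ are extended by zero to
$L^2(\R^2)$.

For $\gamma\in\Z^2$ let $(\tau_\gamma f)(x)=\e^{\iu b\gamma_2x_1}f(x+\gamma)$
and $(\sigma_\gamma\omega)_\beta=\omega_{\beta+\gamma}$. The unitary
$\tau_\gamma$ commutes with $P_1$ and $P_2$, and
\begin{equation}\label{cov}
\tau_\gamma H_{\omega,b}\tau_\gamma^*=H_{\sigma_\gamma\omega,b}.
\end{equation}
The same relation holds for $H^E_{\omega,b}$ when $\gamma_2=0$. Each shift
$\sigma_\gamma$ with $\gamma\ne0$ is measure preserving and ergodic.

Throughout, $F$ is a real Schwartz function. In \cite{CMT}, $F$ is required to
agree with a Schwartz function on a right half-line and is then replaced by that
function; we adopt the same convention. Since the operators are bounded below,
it covers the example above and the Fermi--Dirac distribution.

\subsection{The bulk-edge identity}

Let $\Omega=[0,1]^2$. We write $\chi_Q$ for the indicator function of a set
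$Q$, and $\chi_L$ for that of $[0,1]\times[0,L]$, where $L\ge1$.

\begin{theorem}[{\cite[Theorem 1.1]{CMT}}]\label{thm}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operators $\chi_\Omega F(H_{\omega,b})$ and
$\chi_LF(H^E_{\omega,b})$ are trace class, and the functions
\[
B_F(b):=\E\Tr\big(\chi_\Omega F(H_{\omega,b})\big),\qquad
\rho_{L,\omega}(b):=\frac1L\Tr\big(\chi_LF(H^E_{\omega,b})\big)
\]
are differentiable on $\R$. Almost surely, for all $b\in\R$,
\[
\lim_{L\to\infty}\rho_{L,\omega}(b)=B_F(b),\qquad
\lim_{L\to\infty}\rho_{L,\omega}'(b)=B_F'(b).
\]
\item Let $g\in C^1([0,1])$ be real with $g(0)=1$ and $g(1)=0$, and set
$\widetilde\chi_L(x)=\chi_L(x)g(x_2/L)$. Then the operator in \eqref{main} is
trace class, and \eqref{main} holds for every $b\in\R$.
\end{enumerate}
\end{theorem}

\subsection{The two technical ingredients}

The first ingredient describes the response of one cell. For $a\in\Z^2$ and a
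measurable function $\psi$ on $U$, put
\[
w_a(x)=1+|x-a|,\qquad
\|\psi\|_a=\operatorname*{ess\,sup}_{x\in U}\,|\psi(x)|\,w_a(x)^{-3}.
\]
Constants $C$ may change from line to line. They depend only on $F$ and on
$c:=1+\sup_\omega\|W_\omega\|_\infty$.

\begin{proposition}\label{response}
Let $H$ be $H_{\omega,b}$ or $H^E_{\omega,b}$, let $a\in\Z^2$, and let
$Q\subset a+\Omega$ be measurable. Then $\chi_QF(H)$ is trace class, and
$n_Q(b):=\Tr(\chi_QF(H))$ satisfies $|n_Q(b)|\le C$. Moreover, there are linear
functionals $D_Q$ on $\{\psi:\|\psi\|_a<\infty\}$, depending on $H$, with the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Locality:} $|D_Q(\psi)|\le C\|\psi\|_a$.
\item \emph{Gauge invariance:} $D_Q(1)=0$, and for $|\epsilon|\le1$
\[
|n_Q(b+\epsilon)-n_Q(b)-\epsilon D_Q(x_2-a_2)|\le C\epsilon^2 .
\]
\item \emph{Sum rule:} if $\psi$ is bounded and compactly supported, then
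$\psi P_1F'(H)$ is trace class and
\[
\Tr\big(\psi P_1F'(H)\big)=\sum_{\gamma\in\Z^2}D_{\gamma+\Omega}(\psi).
\]
On the half-plane, the terms with $\gamma_2<0$ vanish.
\item \emph{Covariance:} $n_Q$ and $D_Q(\psi)$ are continuous in $\omega$ for
the product topology, and
\[
n_{\gamma+Q}(b;\omega)=n_Q(b;\sigma_\gamma\omega),\qquad
D_{\gamma+Q}(\psi;\omega)=D_Q\big(\psi(\cdot+\gamma);\sigma_\gamma\omega\big).
\]
Here $\gamma\in\Z^2$ is arbitrary on the plane, and $\gamma_2=0$ on the
half-plane.
\end{enumerate}
\end{proposition}

The second ingredient is the only comparison between bulk and edge that we
need. It involves neither currents nor magnetic derivatives. Let $n_j(b)$ and
$n^E_j(b)$ denote $n_Q(b)$ for $Q=(0,j)+\Omega$, computed with $H_{\omega,b}$
and $H^E_{\omega,b}$, respectively.

\begin{lemma}\label{compare}
For all $\omega$, all $b$ and all integers $j\ge1$, we have
$|n_j^E(b)-n_j(b)|\le C/j$.
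\end{lemma}

\subsection{Plan of the paper}

Proposition~\ref{response} and Lemma~\ref{compare} are proved in
Sections~\ref{sec:response} and~\ref{sec:compare} from a single trace-class
criterion. Section~\ref{sec:thm} deduces the theorem. The resolvent bound behind
the criterion is proved in Appendix~\ref{app}. We quote only the
Helffer--Sj\"ostrand formula, the diamagnetic inequality, Birkhoff's ergodic
theorem and standard facts about trace ideals. No result of \cite{CMT} is used.

\subsection{Relation to earlier work}

The link between magnetization and edge currents appears in the thermodynamic
argument of St\v reda and Smr\v cka \cite{SS}. For the Landau Hamiltonian it was
established by functional integration in \cite{MMP,Kunz}. The proof of
Theorem~\ref{thm} in \cite{CMT} extends gauge covariant magnetic perturbation
theory \cite{CN,Nenciu} to the half-plane, using pointwise estimates on integral
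kernels that are developed further in \cite{MS}. It obtains \eqref{main} first
for $g(t)=1-t$. To reach other profiles, it shows that the difference of the
edge and bulk current operators is trace class on a half-infinite strip, and
that the mean bulk current vanishes \cite[Proposition 1.9 and Lemma 1.11]{CMT}.
There are analogous theorems for Dirac operators \cite{CMS} and for interacting
lattice fermions \cite{LMTW}; the latter also relies on the absence of bulk
currents.

Several of our devices come from \cite{CMT}: the use of the
Helffer--Sj\"ostrand formula, the exchange of two positions by horizontal
covariance, and the use of a uniform second-order remainder to pass to the limit
in $b$-derivatives. The identity $D_Q(1)=0$ is a form of the vanishing
commutator trace in the proof of \cite[Proposition 4.4]{CMT}. Centering the
gauge at the point of observation is the idea behind \cite{CN,Nenciu}, and
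Section~\ref{sec:compare} is the simplest case of geometric perturbation theory.

The picture described at the beginning is familiar in physics. Shi, Vignale,
Xiao and Niu \cite{SVXN} compute the magnetization from the response to a slowly
varying field. Kitaev \cite[Appendix D]{Kitaev} writes an equilibrium energy
current as the boundary of a local quantity. Recently, Daido \cite{Daido} used
the response to a local flux in a finite sample to construct a local
magnetization whose curl is the current.

The contribution of this paper is the resulting economy of proof. We center the
gauge once per cell, so the ordinary resolvent identity replaces the
perturbation theory for kernels. We sum the responses directly, so every profile
$g$ is treated at once and the two statements about currents mentioned above are
not needed.

\section{Proof of Proposition \ref{response}}\label{sec:response}

\subsection{A trace-class criterion}

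Let $0<|\operatorname{Im}z|\le1$ and $\zeta=(1+|z|)/|\operatorname{Im}z|$. We
write $X\lesssim Y$ if $X\le C'\zeta^pY$, where $C'$ and $p$ depend only on $c$,
on the weight exponents and on the number of factors involved. Fix $a$, write
$w=w_a$, and let $L^2_s$ be the Hilbert space with norm $\|w^sf\|$. Put
$L^2_\infty=\bigcap_sL^2_s$. Trace and Hilbert--Schmidt norms are denoted by
$\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $R=(H-z)^{-1}$, where $H$ is of the form \eqref{ham} on $\R^2$ or $E$, now
with any smooth real vector potential. Lemma~\ref{weighted} shows that, for
every $s\in\R$ and $k=1,2$,
\begin{equation}\label{bounds}
\|w^sRw^{-s}\|+\|w^sP_kRw^{-s}\|+\|w^{s-2}Rw^{-s}\|_2\lesssim1 .
\end{equation}
In particular, $R$ and $P_kR$ preserve $L^2_\infty$.

\begin{lemma}\label{product}
Let $T$ be a finite product, defined on $L^2_\infty$, of resolvents $R$, of
operators $P_kR$, and of multiplications by functions $\psi_i$ with
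$|\psi_i|\le c_iw^{s_i}$. Different factors may belong to different operators
$H$. If at least two factors are of the first kind and $\sum_is_i\le-4$, then
$T$ extends to a trace-class operator on $L^2(\R^2)$, and
$\|T\|_1\lesssim\prod_ic_i$.
\end{lemma}

\begin{proof}
Read the product from the right, starting in $L^2_0$. The function $\psi_i$ maps
$L^2_s$ to $L^2_{s-s_i}$ with norm at most $c_i$. By \eqref{bounds}, we may
regard two of the resolvents as Hilbert--Schmidt maps $L^2_s\to L^2_{s-2}$, and
all other factors $R$ and $P_kR$ as bounded maps $L^2_s\to L^2_s$. We end in
$L^2_s$ with $s=-4-\sum_is_i\ge0$, which embeds in $L^2_0$. A product with two
Hilbert--Schmidt factors is trace class.
\end{proof}

Since $\chi_Q\le3^Nw^{-N}$ for every $N\ge0$, a factor $\chi_Q$ takes care of
the condition on the exponents whenever the other functions grow polynomially.

\subsection{Definition of the response}

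The Helffer--Sj\"ostrand formula \cite{HeSj,Davies} gives the following. For a
Schwartz function $\Phi$ and any $p$, there is a complex measure $\mu$ on
$\{0<|\operatorname{Im}z|\le1\}$ such that
\[
\int\zeta^p\,\di|\mu|<\infty,\qquad
\Phi(\lambda)=\int(\lambda-z)^{-1}\,\di\mu(z)\quad(\lambda\in\R).
\]
Namely, $\mu$ has density $\pi^{-1}\bar\partial\widetilde\Phi$, where
$\widetilde\Phi$ is an almost analytic extension of sufficiently high order.

Choose $\Phi$ with $\Phi(\lambda)=\int_\lambda^\infty F$ for $\lambda\ge-c$.
Differentiating in $\lambda$ and using the spectral theorem, we get
\begin{equation}\label{HS}
F(H)=\int R^2\,\di\mu(z),\qquad F'(H)=-2\int R^3\,\di\mu(z).
\end{equation}
Lemma~\ref{product} will be applied to products of bounded length and with
bounded exponents. We can therefore fix $p$ so large that all the resulting
bounds are $|\mu|$-integrable.

By \eqref{HS} and Lemma~\ref{product}, $\|\chi_QF(H)\|_1\le C$. Define
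\begin{equation}\label{defD}
D_Q(\psi)=-\int\Tr\Big(\chi_Q\big(R^2\psi P_1R+R\psi P_1R^2\big)\Big)\,\di\mu(z).
\end{equation}

\subsection{Verification of (a)--(d)}

Property (a) is immediate from Lemma~\ref{product}.

For (b), let $\phi=1$ or $\phi=x_2-a_2$, so that $|\phi|\le w$. Let $H_\epsilon$
be the operator obtained from $H$ by replacing $P_1$ with $P_1+\epsilon\phi$,
and let $R_\epsilon$ be its resolvent. As $\phi$ commutes with $P_1$, the two
differential expressions differ by
\[
K=\epsilon\phi P_1+\tfrac12\epsilon^2\phi^2 .
\]
If $f\in L^2_\infty$, then $Rf$ and $P_kRf$ lie in $L^2_\infty$. Hence $Rf$ is
in the domain of $H_\epsilon$, and $(H_\epsilon-z)Rf=f+KRf$ in $U$. On
$L^2_\infty$ we obtain
\[
R_\epsilon=R-R_\epsilon KR=R-RKR+R_\epsilon KRKR .
\]
Square the last expression. Each of its three summands begins with a resolvent,
so every term of the square has two factors of the first kind. Each $K$ is
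followed by $R$ and carries a factor $\epsilon$. Lemma~\ref{product} gives
\[
\big\|\chi_Q\big(R_\epsilon^2-R^2
+\epsilon R^2\phi P_1R+\epsilon R\phi P_1R^2\big)\big\|_1\lesssim\epsilon^2,
\]
and integration against $\mu$ yields
\begin{equation}\label{expand}
\big|\Tr\big(\chi_QF(H_\epsilon)\big)-n_Q(b)-\epsilon D_Q(\phi)\big|
\le C\epsilon^2 .
\end{equation}

Conjugation by $\e^{\iu tX_1}$ adds a constant to $P_1$ and leaves $\chi_Q$
unchanged. For $\phi=1$ it turns $H_\epsilon$ into $H$, so the trace in
\eqref{expand} equals $n_Q(b)$, and $D_Q(1)=0$. For $\phi=x_2-a_2$ it turns
$H_\epsilon$ into the operator with field $b+\epsilon$, so the trace equals
$n_Q(b+\epsilon)$. This proves (b).

For (c), note that $R^2\psi P_1R$, $R\psi P_1R^2$ and $\psi P_1R^3$ are trace
class by Lemma~\ref{product}. They have the same trace, because
$\Tr AB=\Tr BA$ for bounded $A,B$ whenever both products are trace class
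\cite[Chapter 3]{Simon}. For any trace-class $M$, the series
$\sum_\gamma\Tr(\chi_{\gamma+\Omega}M)$ sums to $\Tr M$, and its absolute values
sum to at most $\|M\|_1$. We may thus sum \eqref{defD} under the integral:
\[
\sum_\gamma D_{\gamma+\Omega}(\psi)=-2\int\Tr(\psi P_1R^3)\,\di\mu(z)
=\Tr\big(\psi P_1F'(H)\big).
\]
On the half-plane, $\chi_{\gamma+\Omega}R=0$ for $\gamma_2<0$.

The identities in (d) follow by conjugating with $\tau_\gamma$ and using
\eqref{cov}. If $\omega'\to\omega$, then $\|(W_{\omega'}-W_\omega)/w\|_\infty\to0$.
Continuity follows by changing one resolvent at a time, using
$R_\omega-R_{\omega'}=R_\omega(W_{\omega'}-W_\omega)R_{\omega'}$ and
Lemma~\ref{product}. \qed

\section{Proof of Lemma \ref{compare}}\label{sec:compare}

Let $R$ and $R^E$ be the resolvents of $H_{\omega,b}$ and $H^E_{\omega,b}$. Fix
a smooth function $\theta(x_2)$ that equals $0$ for $x_2\le\frac12$ and $1$ for
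$x_2\ge1$, and put
\[
K=[H_{\omega,b},\theta]=-\iu\theta'P_2-\tfrac12\theta''.
\]
Multiplication by $\theta$ maps the bulk domain into the edge domain. Hence
$\theta R=R^E\theta+R^EKR$, and applying this twice gives
\[
\theta R^2-(R^E)^2\theta=(R^E)^2KR+R^EKR^2 .
\]
Let $a=(0,j)$ and $Q=a+\Omega$. Multiply by $\chi_Q$, take the trace and
integrate against $\mu$. Since $\theta=1$ on $Q$, the left side becomes
$n_j(b)-n_j^E(b)$. On the support of $\theta'$ we have $w_a\ge j$, so
$|\theta'|+|\theta''|\le Cw_a/j$. By Lemma~\ref{product}, the right side is
bounded by $C/j$. \qed

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

\subsection{Step 1: Densities and their magnetic derivatives}

The trace-class assertions are contained in Proposition~\ref{response}. By (a)
and (b), every function $f=n_Q$ is differentiable and satisfies
\begin{equation}\label{taylor}
|f'(b)|\le C,\qquad|f(b+\epsilon)-f(b)-\epsilon f'(b)|\le C\epsilon^2
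\qquad(b\in\R,\ |\epsilon|\le1).
\end{equation}
These bounds survive averaging. They therefore hold for $B_F=\E n_0$ and for
$\E n_j^E$, whose derivatives are the expectations of the derivatives. They also
hold for $\rho_{L,\omega}$, which is $1/L$ times a sum of at most $2L$ functions
$n_Q$.

If $f_k\to f$ pointwise and all these functions satisfy \eqref{taylor}, then
$\limsup_k|f_k'(b)-f'(b)|\le2C\epsilon$ for each $\epsilon\in(0,1]$. Thus,
under \eqref{taylor},
\begin{equation}\label{principle}
f_k\to f\ \text{pointwise}\quad\Longrightarrow\quad f_k'\to f'\ \text{pointwise}.
\end{equation}

By Lemma~\ref{compare}, the bound $|n_Q|\le C$ and (d),
\[
\rho_{L,\omega}(b)=\frac1L\sum_{0\le j<\lfloor L\rfloor}
n_0\big(b;\sigma_{(0,1)}^j\omega\big)+O\Big(\frac{1+\ln L}{L}\Big).
\]
Birkhoff's theorem shows that, almost surely, $\rho_{L,\omega}(b)\to B_F(b)$ for
all rational $b$. The first bound in \eqref{taylor} extends this to all real
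$b$, and \eqref{principle} gives $\rho'_{L,\omega}(b)\to B'_F(b)$. This proves
(i).

Since $\E n_j=B_F$, Lemma~\ref{compare} also gives $\E n_j^E\to B_F$ pointwise.
By \eqref{principle},
\begin{equation}\label{mj}
m_j:=(\E n_j^E)'(b)\longrightarrow B_F'(b)\qquad(j\to\infty).
\end{equation}

\subsection{Step 2: The current as a sum over one column of cells}

Fix $b$ and work on the half-plane. For a Lipschitz function $\phi$ on
$[0,\infty)$, viewed as a function of $x_2$, set
\[
d_j(\phi)=\E D_{(0,j)+\Omega}(\phi),\qquad j=0,1,2,\dots
\]
By (b), $d_j(1)=0$ and $d_j(x_2)=m_j$. Subtracting the constant $\phi(j)$ and
using (a), we find
\begin{equation}\label{poincare}
|d_j(\phi)|\le C\sup_{y\ge0}\frac{|\phi(y)-\phi(j)|}{(1+|y-j|)^3}
\le C\int_0^\infty\frac{|\phi'(t)|}{(1+|t-j|)^3}\,\di t .
\end{equation}
The last step uses $|t-j|\le|y-j|$ for $t$ between $j$ and $y$.

Now let $\phi$ have compact support, and let $S_k=[k,k+1)\times(0,\infty)$. The
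sum rule (c) and the covariance (d) give
\begin{equation}\label{column}
\begin{aligned}
\E\Tr\big(\chi_{S_0}\phi P_1F'(H^E_{\omega,b})\big)
&=\sum_{j\ge0}\sum_{k\in\Z}\E D_{(k,j)+\Omega}(\chi_{S_0}\phi)\\
&=\sum_{j\ge0}\sum_{k\in\Z}\E D_{(0,j)+\Omega}(\chi_{S_{-k}}\phi)
=\sum_{j\ge0}d_j(\phi).
\end{aligned}
\end{equation}
By (a), the double series converge absolutely, uniformly in $\omega$ before the
expectation is taken. The last equality holds because
$\sum_k\chi_{S_{-k}}\phi$ converges to $\phi$ in the norm $\|\cdot\|_{(0,j)}$.

\subsection{Step 3: Slowly varying profiles}

Extend $g$ and $g'$ by zero to $(1,\infty)$, and put $\phi_L(y)=g(y/L)$. This
function is Lipschitz because $g(1)=0$, and
$\widetilde\chi_L=\chi_{S_0}\phi_L$ almost everywhere. By \eqref{column}, it
remains to show that $\sum_jd_j(\phi_L)\to-B_F'(b)$.

Apply \eqref{poincare} to $\phi_L(y)-L^{-1}g'(j/L)\,y$, substitute $t=j+h$, and
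sum over $j$. The result is
\begin{equation}\label{error}
\sum_{j\ge0}\Big|d_j(\phi_L)-\frac1Lg'\Big(\frac jL\Big)m_j\Big|
\le C\int_\R\frac{e_L(h)}{(1+|h|)^3}\,\di h,
\end{equation}
where
\[
e_L(h)=\frac1L\sum_{j\ge\max(0,-h)}
\Big|g'\Big(\frac{j+h}L\Big)-g'\Big(\frac jL\Big)\Big| .
\]
Each of the two arguments of $g'$ lies in $[0,1]$ for at most $2L$ values of
$j$, so $e_L\le4\|g'\|_\infty$. For fixed $h$, at most $|h|+1$ terms have
exactly one argument in $[0,1]$. The terms with both arguments in $[0,1]$ tend
to zero uniformly, since $g'$ is uniformly continuous there. Hence $e_L(h)\to0$,
and the right side of \eqref{error} tends to zero by dominated convergence.

Finally, \eqref{mj} and the convergence of Riemann sums give
\[
\lim_{L\to\infty}\sum_{j\ge0}d_j(\phi_L)
=\lim_{L\to\infty}\frac1L\sum_{0\le j\le L}g'\Big(\frac jL\Big)m_j
=B_F'(b)\int_0^1g'(t)\,\di t=-B_F'(b).
\]
This proves (ii). \qed

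\begin{remark}
The vanishing of the mean bulk current along the edge direction was not used,
but it follows from the argument for \eqref{column}. On the plane,
\[
\E\Tr\big(\chi_\Omega P_1F'(H_{\omega,b})\big)
=\sum_\gamma\E D_{\gamma+\Omega}(\chi_\Omega)
=\sum_\gamma\E D_\Omega(\chi_{\Omega-\gamma})=\E D_\Omega(1)=0 .
\]
\end{remark}

\appendix

\section{Weighted resolvent bounds}\label{app}

The proof of the first two bounds below is the usual weighted energy argument,
in the tradition of Combes and Thomas \cite{CT} and Agmon \cite{Agmon}.

\begin{lemma}\label{weighted}
Let $H$ be the Dirichlet realization of $\frac12(P_1^2+P_2^2)+W$ on $\R^2$ or
$E$, with any smooth real vector potential and with $W$ real,
$\|W\|_\infty\le c-1$. Then \eqref{bounds} holds, with constants depending only
on $c$ and $s$.
\end{lemma}

\begin{proof}
Let $f\in L^2_\infty$, $v=Rf$ and $P=(P_1,P_2)$. Let $\eta>0$ be a bounded
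Lipschitz function with $|\nabla\eta|\le\delta\eta$. Testing $(H-z)v=f$ against
$\eta^2v$, which is in the form domain, gives
\[
\tfrac12\|\eta Pv\|^2+\langle\eta v,(W-z)\eta v\rangle
=\langle\eta v,\eta f\rangle-\iu\langle v\nabla\eta,\eta Pv\rangle .
\]
The right side has modulus at most $M\|\eta v\|$, where
$M=\|\eta f\|+\delta\|\eta Pv\|$. Both $1+|z|$ and $1/|\operatorname{Im}z|$ are
at most $\zeta$. The imaginary part therefore gives $\|\eta v\|\le\zeta M$, and
the real part then gives
\[
\tfrac12\|\eta Pv\|^2\le(c+|z|)\zeta^2M^2+\zeta M^2\le(c+1)\zeta^3M^2 .
\]
So $\|\eta v\|+\|\eta Pv\|\le C_0\zeta^2M$, with $C_0$ depending only on $c$.
Choosing $\delta=(2C_0\zeta^2)^{-1}$ and absorbing the last term of $M$, we get
\[
\|\eta v\|+\|\eta Pv\|\le\delta^{-1}\|\eta f\| .
\]
Take $\eta=\min\{(r+|x-a|)^s,N\}$ with $r=1+|s|/\delta$, and let $N\to\infty$.
Since $w\le r+|x-a|\le rw$, the first two norms in \eqref{bounds} are at most
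$r^{|s|}/\delta\lesssim1$.

For the third norm we use the diamagnetic inequality, which holds for Dirichlet
realizations on any open set \cite{BHL,HuSi}:
\[
|\e^{-tH}f|\le\e^{t\|W\|_\infty}\,\e^{t\Delta/2}|f|,
\]
where $\Delta$ is the Laplacian on $\R^2$. Integrating in $t$ shows that
$R_0=(H+c)^{-1}$ satisfies $|R_0f|\le G*|f|$. Here $G$ is the Green function of
$1-\Delta/2$, which has a logarithmic singularity and decays exponentially.
Since $w(x)^sw(y)^{-s}\le(1+|x-y|)^{|s|}$, the operator $w^{s-2}R_0w^{-s}$ is
pointwise dominated by the operator with kernel
\[
w(x)^{-2}\,(1+|x-y|)^{|s|}\,G(x-y)\in L^2(\R^2\times\R^2).
\]
The $L^2$ norm of this kernel does not depend on $a$. An operator that is
pointwise dominated by a Hilbert--Schmidt operator is itself Hilbert--Schmidt,
with no larger norm \cite[Theorem 2.13]{Simon}. The identity
\[
w^{s-2}Rw^{-s}=\big(w^{s-2}R_0w^{-s}\big)\big(1+(z+c)\,w^sRw^{-s}\big)
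\]
completes the proof.
\end{proof}

\end{document}
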